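\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{{\rm tr}\,}
\newcommand{\Tr}{{\rm Tr}\,}
\newcommand{\Ric}{{\rm Ric}}
\newcommand{\ad}{{\rm ad}}
\newcommand{\T}{{\cal T}}
\newcommand{\hn}{\hat\nabla}

\begin{document}
\centerline{\bf THE FOURTH HEAT KERNEL COEFFICIENT}
\centerline{\bf FOR THE NONMINIMAL OPERATOR IN SPACES}
\centerline{\bf WITH ARBITRARY NONMETRICITY AND TORSION}
\bigskip\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\centerline{\bf Abstract}
\bigskip
The heat kernel expansion of the nonminimal operator
$H^{\mu\nu}=-g^{\mu\nu}g_{\alpha\beta}\hn^\alpha\hn^\beta+a\hn^\mu\hn^\nu+X^{\mu\nu}$,
with an arbitrary affine connection $\hn$, is reduced in all orders to
expansions for minimal operators. The reduction gives the local coefficient
$E_2$ and the integrated trace of $E_4$ in closed form, in every dimension $n$,
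with nonmetricity, torsion and a gauge field present together. We also find
the coefficient of the strongest singularity, $(1-a)^{-(n+m)/2}$, of every
$E_m$ as $a\to1$. It is governed by one cubic form built from the
nonmetricity. If this form vanishes identically, then $E_m=O((1-a)^{-n/2})$.

\section{Introduction}

One-loop divergences, anomalies and many spectral invariants are read off from
the short-time expansion of the heat kernel. For an elliptic operator $A$ of
order $2r$ with positive leading symbol on a closed $n$-dimensional manifold
$M$, it has the form [1--3]
\begin{equation}
\langle x|e^{-tA}|x\rangle\simeq\sum_{m\ge0}E_m(x|A)\,t^{(m-n)/2r},
\qquad I_m(A)\equiv\int_M\tr E_m .
\end{equation}
The DeWitt--Seeley--Gilkey (DWSG) coefficients $E_m$ vanish for odd $m$. For
minimal operators of second and fourth order, $E_2$ and $E_4$ are known with
arbitrary lower-order terms [3--5]. Less is known for the nonminimal operator
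\begin{equation}\label{H}
H^{\mu\nu}=-g^{\mu\nu}g_{\alpha\beta}\hn^\alpha\hn^\beta
+a\hn^\mu\hn^\nu+X^{\mu\nu},\qquad a<1,
\end{equation}
where $\hn^\mu=g^{\mu\nu}\hn_\nu$.

For the Levi-Civita connection and $X=\Ric$, the Hodge decomposition reduces
$H$ to Laplacians [6,7]. For the same connection and general $X$, the
coefficient $E_4$ or its trace was found in [4,8--10]. For other connections,
the explicit results for (\ref{H}) known to us stop at $E_2$. Gorbar and
Kushnir [11] considered nonmetricity at $n=4$. Kornyak [12] treated torsion in
any dimension and remarked that $E_4$ with torsion might take too long even by
computer.

Such a connection adds a first-order term to the operator, so three more
general works are also relevant. Sauro [13] obtained by computer algebra the
four-dimensional logarithmic divergence of nonminimal operators with a
first-order term. This in principle contains $I_4(H)$ at $n=4$, but it does not
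cover other dimensions or total derivatives. Barvinsky, Kalugin and Wachowski
[14] gave a general perturbative scheme, based on quasi-projectors, that
expresses nonminimal heat kernels through minimal ones. Iochum and Masson [15]
computed $E_4$ when the leading coefficient is $g^{\mu\nu}$ times a matrix, a
class that does not include (\ref{H}).

In this work $n$, $a$ and the connection are arbitrary. We obtain
\begin{itemize}
\item a reduction of $H$ to minimal operators that holds in all orders,
Eqs.~(\ref{res}) and (\ref{red});
\item the local coefficient $E_2$, Eq.~(\ref{E2});
\item a closed formula for $I_4(H)$, Eq.~(\ref{main}), which is the main
result and also determines $\tr E_4(x)$ with its total derivatives;
\item the strongest singularity of every $E_m$ as $a\to1$, Eq.~(\ref{lim}).
\end{itemize}
Expanding a logarithm and commuting resolvents to one side is the technique of
Barvinsky and Vilkovisky [4]. We apply it after the nonminimal term has been
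eliminated exactly. All remaining resolvents then have scalar leading symbols,
and the calculation can be done by hand.

Section 2 derives the trace formulas that we need and applies them to minimal
operators. Section 3 treats the nonminimal operator. Section 4 evaluates $I_4$
for two types of connection and compares it with earlier results.

\section{The DWSG coefficients for minimal operators of arbitrary order}

Let $\nabla$ be the Levi-Civita connection coupled to a connection in a vector
bundle $V$, with
\[
[\nabla_\alpha,\nabla_\beta]v^\mu=R^\mu{}_{\nu\alpha\beta}v^\nu
+W_{\alpha\beta}v^\mu,\qquad R_{\nu\beta}=R^\mu{}_{\nu\mu\beta}.
\]
Put $\Delta=-\nabla^2$ on sections of $V$. Any other affine connection differs
from $\nabla$ by a tensor. A minimal operator built from it therefore has the
form $\Delta^r+P$, with $P$ of order at most $2r-1$.

We use the imaginary momentum $k=i\xi$ and write $z=-k^2$ and
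$\partial^\alpha=\partial/\partial k_\alpha$. A prime on a function of $z$
denotes its derivative. A subscript $k$ denotes contraction with $k$, as in
$R_{kk}=R_{\alpha\beta}k^\alpha k^\beta$. To get the {\it left} ({\it right})
symbol of a differential operator, write it with symmetric coefficients to the
left (right) of all derivatives and replace $\nabla$ by $k$. By the Leibniz
rule, the left symbol $p$ and right symbol $\bar p$ of one operator satisfy
$\bar p=e^{-\partial\cdot\nabla}p$.

Let $K(\lambda)$ be a product of differential operators and resolvents. We
call minus its total order its {\it weight}. Define
\begin{align*}
\T[K]&=t\,\Tr\int_{\cal C}\frac{i\,d\lambda}{2\pi}\,e^{-t\lambda}K(\lambda),\\
J[\Theta]&=(4\pi)^{n/2}\int\frac{d^n\xi}{(2\pi)^n}
\int_{\cal C}\frac{i\,d\lambda}{2\pi}\,e^{-\lambda}\,\Theta(x,k,\lambda),
\end{align*}
where $\cal C$ encloses the spectra counterclockwise and $\xi$ refers to an
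orthonormal frame. The functional $\T$ is cyclic, since enough integrations by
parts in $\lambda$ make every term trace class. By the symbol calculus with a
parameter [2,3,16],
\begin{equation}\label{doteq}
\T[K]\simeq(4\pi)^{-n/2}\sum_m t^{(m-n)/2r}\int_M\tr J[\Theta_m].
\end{equation}
The sum starts at the weight of $K$, and $\Theta_m$ is homogeneous of degree
$-m$ in $(k,\lambda^{1/2r})$. We abbreviate (\ref{doteq}) to
$K\doteq\Theta=\sum\Theta_m$.

Below, $\phi$, $\psi$ and $\eta$ are functions of $z$ that represent products
of resolvents. The symbol of $\phi(\Delta)$ follows from that of
$e^{-t\Delta}$ by the replacement $t^je^{-tz}\to(-d/dz)^j\phi$ [16].

In normal coordinates and the radial gauge at $x$, with $w=y-y'$, the DeWitt
expansion [1,4] reads
\begin{multline}\label{K}
\langle y|e^{-t\Delta}|y'\rangle=\frac{e^{-w^2/4t}}{(4\pi t)^{n/2}}
\Big\{1+\frac{tR}{6}+\frac{R_{\alpha\beta}w^\alpha w^\beta}{12}\\
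+\frac{R_{\alpha\mu\beta\nu}y^\alpha w^\mu y'^\beta w^\nu}{12t}
+\frac{W_{\alpha\beta}y^\alpha y'^\beta}{2}+\dots\Big\}.
\end{multline}
The omitted terms are of third and higher order if $y$ and $y'$ count as
$t^{1/2}$. At $y'=0$ the third-order terms are
\[
\tfrac1{24}w^\alpha w^\beta w^\mu\nabla_\mu R_{\alpha\beta}
+\tfrac t{12}\,w\cdot\nabla R+\tfrac t6\,w^\alpha\nabla^\beta W_{\alpha\beta}.
\]
After Fourier transformation, $w^\alpha$ acts as $-\partial^\alpha$ on
$e^{-tz}$. Thus $w^\alpha\to-2tk^\alpha$ and
$w^\alpha w^\beta\to4t^2k^\alpha k^\beta+2tg^{\alpha\beta}$. By the Bianchi
identity, the cubic term becomes
$-\frac13t^3k\cdot\nabla R_{kk}-\frac13t^2k\cdot\nabla R$. Applying
$p(\partial_y)$ at $y=y'=0$, we find that $P\phi(\Delta)\doteq T_1$ through
three orders beyond the leading one, where
\begin{equation}\label{T1}
T_1=p\Big[\phi+\frac{\phi''R_{kk}-\phi'R}{3}
+\frac{\phi'''}{3}k\cdot\nabla R_{kk}-\frac{\phi''}{2}k\cdot\nabla R
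-\frac{\phi''}{3}k^\alpha\nabla^\beta W_{\alpha\beta}\Big].
\end{equation}

Next let $F$ map sections of $V$ to sections of a second bundle, and let
$\bar F$ map back. Let $f$ be the left symbol of $F$ and $\bar f$ the right
symbol of $\bar F$. The trace of $Fe^{-t\Delta}\bar F$ is obtained by applying
$f(\partial_y)$ and $\bar f(-\partial_{y'})$ to (\ref{K}). An explicit factor
$y^\alpha$ turns $f$ into $\partial^\alpha f$, and $y'^\beta$ turns $\bar f$
into $-\partial^\beta\bar f$. Hence $\bar FF\eta(\Delta)\doteq T_0(\eta)$
through two orders beyond the leading one, where
\begin{multline}\label{T0}
T_0(\eta)=\Big(\eta+\frac{\eta''R_{kk}-\eta'R}{3}\Big)\bar ff\\
+\partial^\alpha\bar f\,\partial^\beta f
\Big(\frac{\eta'}{3}R_{\alpha k\beta k}-\frac{\eta}{6}R_{\alpha\beta}
+\frac{\eta}{2}W_{\alpha\beta}\Big).
\end{multline}

Suppose that the second bundle carries a connection $D$ and an operator
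$L=-D^2+U$. Put $\ad F=LF-F\Delta$. Iterating the resolvent identity gives
\begin{equation}\label{comm}
\psi(L)F\simeq\sum_{j\ge0}\frac1{j!}(\ad^jF)\,\psi^{(j)}(\Delta).
\end{equation}
The weight increases by one with each term. To find $\ad F$, apply to each
derivative in $F$ the identity
\begin{equation}\label{ricci}
[\nabla^2,\nabla_\alpha]v=R_{\alpha\beta}\nabla^\beta v
+2{\cal R}_{\beta\alpha}\nabla^\beta v+(\nabla^\beta{\cal R}_{\beta\alpha})v,
\end{equation}
where $\cal R$ is the curvature acting on the tensor and bundle indices of
$v$. The left symbol of $\ad F$ is then
\begin{equation}\label{ad}
(U-2k\cdot D-D^2)f+2\partial^\alpha f\,W_{\alpha k}
-R_{\alpha k}\partial^\alpha f
+R_{\alpha k\beta k}\partial^\alpha\partial^\beta f+\dots
\end{equation}
The omitted terms contain a curvature together with a further derivative or
curvature, so they enter only at the third subleading order.

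We multiply (\ref{ad}) by $\bar f$ and a function of $z$ and integrate the
last term by parts in $k$. Since $k^\alpha R_{\alpha k\beta k}=0$ and
$\partial^\alpha R_{\alpha k\beta k}=-R_{\beta k}$, the last two terms combine
into $-R_{\alpha k\beta k}\partial^\alpha\bar f\partial^\beta f$. The leading
symbol of $\ad^2F$ is $4(k\cdot D)^2f$. Therefore
$\phi(\Delta)\bar F\psi(L)F\doteq T_2$ through two subleading orders, with
\begin{multline}\label{T2}
T_2(\bar f,\psi,f)=T_0(\phi\psi)+2\phi\psi''\bar f(k\cdot D)^2f\\
+\phi\psi'\big[\bar f(U-2k\cdot D-D^2)f+2\bar f\,\partial^\alpha f\,W_{\alpha k}
-R_{\alpha k\beta k}\partial^\alpha\bar f\,\partial^\beta f\big].
\end{multline}

For three factors one subleading order will suffice, so curvature does not
enter. To this accuracy (\ref{comm}) gives
\[
\psi(L)F\phi P\phi=FP\,\psi\phi^2+(\ad F)P\,\psi'\phi^2
+F[\Delta,P]\,(\psi\phi)'\phi ,
\]
where the functions without an argument are functions of $\Delta$. Hence
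$\bar F\psi(L)F\phi P\phi\doteq T_3$, with
\begin{multline}\label{T3}
T_3(\bar f,\psi,f)=\bar f\big[\psi\phi^2(fp+\partial^\alpha f\,\nabla_\alpha p)\\
-2\psi'\phi^2(k\cdot Df)\,p-2(\psi\phi)'\phi\,f\,k\cdot\nabla p\big].
\end{multline}

Now take $\phi=(z^r-\lambda)^{-1}$. Differentiating the heat trace of
$\Delta^r+\epsilon P$ and integrating over $0\le\epsilon\le1$ gives
\[
\Tr e^{-t(\Delta^r+P)}-\Tr e^{-t\Delta^r}\simeq-\T[\ln(1+\phi P)].
\]
The logarithm stands for its power series. Since $\phi P$ has weight one, four
terms suffice through weight four:
\begin{equation}\label{ThP}
\ln(1+\phi P)\doteq\Theta^P=T_1-\tfrac12T_2(\bar p,\phi,p)
+\tfrac13T_3(\bar p,\phi,p)-\tfrac14(\phi p)^4 .
\end{equation}
In this formula $D=\nabla$ and $U=0$. Thus, for $m\le4$ and any $r$,
\begin{equation}
I_m(\Delta^r+P)=I_m(\Delta^r)-(4\pi)^{-n/2}\int_M\tr J[\Theta^P_m].
\end{equation}
For $r\le2$ this is a compact form of known results [3,5]. What matters below
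is that (\ref{ThP}) holds for any $\phi$ such that $\phi P$ has weight one.

\section{The DWSG coefficients for the nonminimal operator}

Let $d=\nabla$ on sections of $V$, and let $\delta v=-\nabla^\mu v_\mu$ on
$V$-valued one-forms. Every operator with the leading symbol of (\ref{H}) can
be written as
\begin{equation}\label{gen}
H=L-a\,d\delta,\qquad L=-\nabla^2-2B^\alpha\nabla_\alpha+Y=-D^2+U .
\end{equation}
Here $D=\nabla+B$ and $U=Y+\nabla\cdot B+B_\alpha B^\alpha$. The coefficients
$B_\alpha=(B_{\alpha\mu\nu})$ and $Y=(Y_{\mu\nu})$ are arbitrary matrices in
the vector and bundle indices.

For the operator (\ref{H}), write
$\hn_\alpha v_\mu=\nabla_\alpha v_\mu+C_{\alpha\mu}{}^\nu v_\nu$. The tensor
$C$ carries both the torsion and the nonmetricity
$Q_{\alpha\mu\nu}=\hn_\alpha g_{\mu\nu}=C_{\alpha\mu\nu}+C_{\alpha\nu\mu}$.
Put $c_\mu=C_{\alpha\mu}{}^\alpha$ and $e_\nu=C^\alpha{}_{\alpha\nu}$. Then
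\[
g_{\alpha\beta}\hn^\alpha\hn^\beta=(\nabla+C)^2-c\cdot(\nabla+C),\qquad
\hn^\nu v_\nu=\nabla^\nu v_\nu+e^\nu v_\nu ,
\]
so that
\begin{align}
B_{\alpha\mu\nu}&=C_{\alpha\mu\nu}-\tfrac12c_\alpha g_{\mu\nu}
-\tfrac a2g_{\alpha\mu}e_\nu,\nonumber\\
Y_{\mu\nu}&=(X-\nabla\cdot C-C_\alpha C^\alpha+c^\alpha C_\alpha)_{\mu\nu}
+a\nabla_\mu e_\nu .\label{BY}
\end{align}
A different ordering of the metrics and derivatives in (\ref{H}) would change
only these two expressions.

\medskip\noindent{\bf Reduction to minimal operators.}
Put $b=1-a$, and let $G$, $G_b$ and $G_L$ be the resolvents of $\Delta$,
$b\Delta$ and $L$. From now on
\begin{gather}
F=Ld-d\Delta,\qquad \bar F=\delta L-\Delta\delta,\qquad P=\delta F,\nonumber\\
\Sigma=P-\bar FG_LF,\qquad \phi=a\,GG_b .\label{defs}
\end{gather}
The third-order terms in $F$ and $\bar F$ cancel. These operators therefore
have order at most two, and $\phi\Sigma$ has weight one. Their definitions
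give
\[
G_Ld=(d-G_LF)G,\qquad \delta G_L=G(\delta-\bar FG_L).
\]
Hence $N\equiv\delta G_Ld=\Delta G-G\Sigma G$, which means that
\begin{equation}\label{fact}
1-aN=G_b^{-1}(1+\phi\Sigma)\,G .
\end{equation}
We insert this into the Woodbury identity
$(H-\lambda)^{-1}=G_L+aG_Ld(1-aN)^{-1}\delta G_L$ and obtain the exact formula
\begin{equation}\label{res}
(H-\lambda)^{-1}=G_L+(d-G_LF)(1+\phi\Sigma)^{-1}\phi\,(\delta-\bar FG_L).
\end{equation}

For the trace, vary $a$ at fixed $L$. Since
$\delta(H-\lambda)^{-1}d=N(1-aN)^{-1}$, cyclicity and (\ref{fact}) give
\begin{align*}
\partial_a\Tr e^{-tH}&=-\T\big[\partial_a(1-aN)\,(1-aN)^{-1}\big]\\
&=\T[\Delta G_b]-\T\big[\partial_a(\phi\Sigma)(1+\phi\Sigma)^{-1}\big].
\end{align*}
The first term equals $\partial_a\Tr e^{-tb\Delta}$. In the second we expand
the inverse as a finite geometric series. The remainder can be given any
weight, uniformly on compact subsets of $a<1$. Integration from $a=0$ yields
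\begin{equation}\label{red}
\Tr e^{-tH}\simeq\Tr e^{-tL}+\Tr e^{-tb\Delta}-\Tr e^{-t\Delta}
-\T[\ln(1+\phi\Sigma)].
\end{equation}
This holds for every pair $(L,a)$, so we may afterwards substitute the
$a$-dependent coefficients (\ref{BY}). Only the first $m$ terms of the
logarithm contribute to $I_m$. When $F=0$ the last term is absent, and we
recover the one-form case of the formula of Gilkey, Branson and Fulling [7].

In symbols, $\phi=a\rho\rho_b$, where $\rho=(z-\lambda)^{-1}$ and
$\rho_b=(bz-\lambda)^{-1}$. All the integrals needed are instances of the known
formula [17,9]
\begin{equation}\label{J}
J[\rho^i\rho_b^jk_{\mu_1}\cdots k_{\mu_{2s}}]
=\frac{(-1/2)^s}{(i+j-1)!}\;
{}_2F_1\big(j,\,s+\tfrac n2;\,i+j;\,a\big)\,g_{(\mu_1\dots\mu_{2s})},
\end{equation}
where $g_{(\mu_1\dots\mu_{2s})}$ is the sum of products of metrics over all
pairings of the indices. Odd powers of $k$ give zero. In particular,
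\begin{gather}
u\equiv J[\phi]=\frac{b^{1-n/2}-1}{n/2-1},\qquad
u_1\equiv J[z\phi\rho]=\frac ua-1,\nonumber\\
u_2\equiv J[z^2\phi^2]=1+b^{-n/2}-\frac{2u}{a},\label{u}
\end{gather}
with $u=-\ln b$ for $n=2$. Integration by parts in $k$ also gives
\begin{equation}\label{parts}
J[\phi'k_\mu k_\nu]=\tfrac u2\,g_{\mu\nu},\qquad
J[\phi''k_\mu k_\nu k_\alpha k_\beta]=\tfrac u4\,g_{(\mu\nu\alpha\beta)}.
\end{equation}

\medskip\noindent{\bf The coefficient $E_2$.}
Regard $\Ric=(R_{\mu\nu})$ and $W=(W_{\mu\nu})$ as matrices, and put
\[
Z=Y-\Ric+2W,\qquad \bar Z=Z+2\nabla\cdot B .
\]
Then $H=H_0-2B\cdot\nabla+Z$, where $H_0=L_0-a\,d\delta$ and
$L_0=-\nabla^2+\Ric-2W$. By (\ref{ricci}), the operators $F$ and $\bar F$ for
$H_0$ have order zero. Equation (\ref{res}) then shows that
$(H_0-\lambda)^{-1}=(L_0-\lambda)^{-1}+d\phi\delta$ through weight four, which
is the weight that determines $E_2$.

The first term contributes $R/6-\Ric+2W$ to $(4\pi)^{n/2}E_2$. To find the
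diagonal of the second, take its trace against an arbitrary matrix function
$\Xi$. This is (\ref{T0}) with $\bar f=-k$ and $f=\Xi k$. By (\ref{parts}), the
contribution is $u(R/12-\Ric/6+W/2)$.

Finally we expand in $-2B\cdot\nabla+Z$. For this only the leading symbol
$\sigma_{\mu\nu}=\rho g_{\mu\nu}-\phi k_\mu k_\nu$ of $(H_0-\lambda)^{-1}$ is
needed. The result is
\begin{multline}\label{E2}
(4\pi)^{n/2}E_2(x|H)=\frac R6-\Ric+2W
+u\Big(\frac R{12}-\frac{\Ric}{6}+\frac W2\Big)\\
+J\big[-\sigma Z\sigma+2(\partial^\alpha\sigma)(\nabla_\alpha B_k)\sigma
+4\sigma B_k\sigma B_k\sigma\big].
\end{multline}

\medskip\noindent{\bf The coefficient $E_4$.}
Equation (\ref{ricci}) and its transpose give the left symbol of $F$, a
column, and the right symbol of $\bar F$, a row, exactly:
\begin{align}
f&=-2B_kk+Zk+\zeta,&
\zeta_\mu&=\nabla^\nu W_{\mu\nu}-B_{\alpha\mu\nu}W^{\alpha\nu},\nonumber\\
\bar f&=2kB_k-k\bar Z+\bar\zeta,&
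\bar\zeta_\nu&=\nabla^\mu W_{\mu\nu}+W^{\mu\alpha}B_{\alpha\mu\nu}.\label{f}
\end{align}
To symmetrize the derivatives in $P=-\nabla^\mu F_\mu$, we use
$\nabla_\mu\nabla_\alpha=\nabla_{(\mu}\nabla_{\alpha)}+\frac12W_{\mu\alpha}$
and, with symmetrization in $\alpha,\beta$ understood,
\[
\nabla_\mu\nabla_\alpha\nabla_\beta=\nabla_{(\mu}\nabla_\alpha\nabla_{\beta)}
+\tfrac23R_{\beta\nu\mu\alpha}\nabla^\nu+W_{\mu\alpha}\nabla_\beta
+\tfrac13(\nabla_\alpha W_{\mu\beta}).
\]
This gives
\begin{equation}\label{p}
p=-(k_\mu+\nabla_\mu)f^\mu-\tfrac12\partial^\alpha f^\mu\,W_{\mu\alpha}
-\partial^\alpha\partial^\beta f^\mu
\big(\tfrac13R_{\beta k\mu\alpha}+\tfrac16\nabla_\alpha W_{\mu\beta}\big).
\end{equation}

The operator $\Omega=\phi\bar FG_LF$ has weight two. Through weight four and
under $\T$, we therefore have
\[
\ln(1+\phi\Sigma)=\ln(1+\phi P)-\Omega+\phi P\,\Omega
-\tfrac12\Omega^2-(\phi P)^2\Omega .
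\]
The first three terms are given to the required accuracy by (\ref{ThP}),
(\ref{T2}) and (\ref{T3}). The last two already have weight four, so their
leading symbols suffice. Substitution in (\ref{red}) proves the main result.
{\it For every $n$, every $a<1$ and arbitrary $B$ and $Y$, and so for any
affine connection in (\ref{H}),}
\begin{equation}\label{main}
I_4(H)=I_4(L)+(b^{2-n/2}-1)I_4(\Delta)
-\frac1{(4\pi)^{n/2}}\int_M\tr J[\Theta_4],
\end{equation}
{\it where $\Theta_4$ is the part of weight four of}
\begin{multline}\label{Theta}
\Theta=T_1-\tfrac12T_2(\bar p,\phi,p)+\tfrac13T_3(\bar p,\phi,p)
-T_2(\bar f,\rho,f)+T_3(\bar f,\rho,f)\\
-\tfrac12\phi^2\rho^2(\bar ff)^2-\phi^3\rho\,p^2\bar ff-\tfrac14\phi^4p^4 .
\end{multline}
The terms with arguments $\bar f,f$ use $D$ and $U$ from (\ref{gen}). Those
with $\bar p,p$ use $D=\nabla$ and $U=0$. The weight of a term equals its mass
dimension: $B$ and $\nabla$ count as one, and $Y$ and the curvatures count as
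two. Each term is integrated by (\ref{J}). The first two terms of (\ref{main})
are given by the standard expression [3]
\begin{multline*}
I_4(L)=\frac1{(4\pi)^{n/2}}\int_M\tr\Big[\frac12\Big(U-\frac R6\Big)^2
+\frac1{12}[D_\alpha,D_\beta][D^\alpha,D^\beta]\\
+\frac{R_{\alpha\beta\mu\nu}R^{\alpha\beta\mu\nu}
-R_{\alpha\beta}R^{\alpha\beta}}{180}\Big].
\end{multline*}

Because $n$, $B$ and $Y$ are arbitrary, (\ref{main}) also fixes the total
derivatives. For any function $\omega$, the operator $e^{-2\epsilon\omega}H$
has the form (\ref{gen}) for the metric $e^{2\epsilon\omega}g$. Differentiating
its heat trace, as in the conformal variation method of [18], gives
\begin{equation}\label{conf}
\frac{d}{d\epsilon}I_4(e^{-2\epsilon\omega}H)\Big|_{\epsilon=0}
=(n-4)\int_M\omega\,\tr E_4(x|H).
\end{equation}
This determines $\tr E_4$ for $n\ne4$. For $n=4$, apply (\ref{conf}) on the
product of $M$ with a flat $l$-torus of unit volume, extending $B$ and $Y$ by
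zero. Apart from the factor $(4\pi)^{-n/2}$, the dimension $n=4+l$ enters only
through (\ref{J}) and $\delta^\mu_\mu$. Each Taylor coefficient of
(\ref{conf}) in $a$ is therefore a polynomial identity in $n$. It may be
divided by $n-4$ before setting $n=4$, and analyticity extends the result to
all $a<1$.

\medskip\noindent{\bf Dependence of all coefficients on $a$.}
Let $\langle\cdot\rangle$ be the average over unit vectors $\theta$, and put
$\gamma=a/(1-a)$. For a term of weight $m=n$ we have $s+n/2=i+j$ in
(\ref{J}), so the hypergeometric function equals $b^{-j}$. In this case
\[
J[\Theta_n]=\langle\Theta_n(k=i\theta,\lambda=0)\rangle/\Gamma(n/2).
\]
At $\lambda=0$ we have $\phi=\gamma z^{-2}$, so the $j$th term of the logarithm
in (\ref{red}) is proportional to $\gamma^j$. Hence, for even $n$,
\begin{equation}\label{poly}
I_n(H)=I_n(L)+\frac1{(4\pi)^{n/2}}\sum_{j=1}^n\gamma^j\int_Mh_j ,
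\end{equation}
where the local invariants $h_j$ depend on $a$ only through $B$ and $Y$.

We now take any $n$ and any even $m\ge2$, and let $a\to1$ in (\ref{H}) with
$\hn$ and $X$ fixed. The coefficient $E_m$ comes from the part of (\ref{res})
of weight $m+2$. A term with $j$ factors $\Sigma$ has weight at least $j+2$, so
$j\le m$. Such a term contains $j+1$ resolvents $G_b$. In the symbol of $G_b$
and in its derivatives, every factor $\rho_b$ after the first comes with a
factor $b$. The term is therefore a sum of monomials
\[
b^l\rho^i\rho_b^{\,j+1+l}k_{\mu_1}\cdots k_{\mu_{2s}},\qquad
s=i+j+l-m/2,
\]
with coefficients polynomial in $a$. Recall that, as $a\to1$,
\[
{}_2F_1(\alpha,\beta;\kappa;a)\sim
\frac{\Gamma(\kappa)\Gamma(\alpha+\beta-\kappa)}{\Gamma(\alpha)\Gamma(\beta)}
\,b^{\kappa-\alpha-\beta}\qquad(\alpha+\beta>\kappa),
\]
and that the function is $O(|\ln b|)$ otherwise. By (\ref{J}), each monomial
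contributes
\begin{equation}\label{est}
O\big(b^{-j-(n-m)/2}\big)+O(|\ln b|).
\end{equation}

Only $j=m$ can produce $b^{-(n+m)/2}$. This term consists of leading symbols
alone and equals $-k_\mu k_\nu\phi^{m+1}(2kB_kk)^m$. Since
$c_\nu+e_\nu=Q^\alpha{}_{\alpha\nu}$, Eq.~(\ref{BY}) gives
$2B_{\alpha\mu\nu}\theta^\alpha\theta^\mu\theta^\nu=S(\theta)+b\,e\cdot\theta$,
where
\[
S(\theta)=Q_{\alpha\mu\nu}\theta^\alpha\theta^\mu\theta^\nu
-Q^\alpha{}_{\alpha\nu}\theta^\nu .
\]
Using (\ref{J}) with both exponents equal to $m+1$ and $2s=3m+2$, we obtain
\begin{equation}\label{lim}
\lim_{a\to1}(1-a)^{(n+m)/2}E_m(x|H)_{\mu\nu}
=\frac{(-1)^{m/2}\,\Gamma(\frac{n+m}2)}{(4\pi)^{n/2}\,\Gamma(\frac n2)\,m!}
\,\big\langle\theta_\mu\theta_\nu S(\theta)^m\big\rangle .
\end{equation}
Since $m$ is even and $S$ is real, {\it this limit is nonzero exactly at the
points where $S\not\equiv0$.}

Suppose instead that $S$ vanishes everywhere. Then $\Sigma$ is $b$ times a
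third-order operator plus an operator of order two. The factors $b$ cancel the
corresponding powers in (\ref{est}), and the operator of order two can occur at
most $m/2$ times. {\it In this case $E_m=O((1-a)^{-n/2})$ for every $m$.} This
includes all Weyl--Cartan spaces, where
$Q_{\alpha\mu\nu}=w_\alpha g_{\mu\nu}$, whatever their torsion.

\section{The DWSG coefficients for particular connections}

First let $C$ be totally antisymmetric, so that the connection is metric and
has totally antisymmetric torsion. Then $B=C$, $U=X$ and $B_kk=kB_k=0$. Up to a
divergence, (\ref{Theta}) reduces to
\[
\Theta_4=-\tfrac13(\phi''R_{kk}-\phi'R)\,kZk-\tfrac12\phi Z^{\mu\nu}W_{\mu\nu}
+\phi\rho\,k\bar ZZk-\tfrac12\phi^2(kZk)^2 .
\]
Equations (\ref{u}) and (\ref{parts}) give, in any dimension,
\begin{multline}\label{axial}
I_4(H)=I_4(L)+(b^{2-n/2}-1)I_4(\Delta)\\
+\frac1{(4\pi)^{n/2}}\int_M\tr\Big[
uZ^{\mu\nu}\Big(\frac{R_{\mu\nu}}6-\frac{Rg_{\mu\nu}}{12}+\frac{W_{\mu\nu}}2\Big)
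+\frac{u_1}n\bar Z^{\mu\nu}Z_{\nu\mu}\\
+\frac{u_2}{2n(n+2)}\big(Z^\mu{}_\mu Z^\nu{}_\nu+Z^{\mu\nu}Z_{\mu\nu}
+Z^{\mu\nu}Z_{\nu\mu}\big)\Big].
\end{multline}

Next let $C=Q/2$ be totally symmetric and traceless, so that there is no
torsion and $S(\theta)=Q_{\alpha\mu\nu}\theta^\alpha\theta^\mu\theta^\nu$. Take
$n=4$, $X=0$ and no gauge field. Then $B=C$ and $U=0$. With the matrix
$\Lambda=C_\alpha C^\alpha$, the symbols are
\begin{gather*}
f=-2C_kk-(\nabla\cdot C+\Lambda+\Ric)k,\qquad
\bar f=2kC_k-k(\nabla\cdot C-\Lambda-\Ric),\\
p,\ \bar p=2kC_kk+k(\Lambda+\Ric\pm3\nabla\cdot C)k+\dots
\end{gather*}
The omitted terms are linear in $k$ and drop out because $C$ is traceless.
Terms odd in $C$ cancel, because $C\to-C$ takes $H$ to its adjoint. We contract
the remaining terms and use
\[
\int_M\nabla_\alpha C_{\beta\mu\nu}\nabla^\beta C^{\alpha\mu\nu}
=\int_M\big(|\nabla\cdot C|^2-\chi\big),\qquad
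\chi=\Ric\cdot\Lambda-2R_{\alpha\beta\mu\nu}C^{\alpha\mu\kappa}C^{\beta\nu}{}_\kappa .
\]
Put $\Lambda_0=\tr\Lambda$, $\Upsilon=\tr(C_\alpha C_\beta C^\alpha C^\beta)$
and ${\cal K}=|\nabla C|^2-\frac32|\nabla\cdot C|^2+2\chi$. The coefficients in
(\ref{poly}) are then
\begin{align}
h_1&=\frac{\cal K}6+\frac{R^2+|\Ric|^2-R\Lambda_0}{12}-\frac{\Ric\cdot\Lambda}3
-\frac{|\Lambda|^2}4+\frac\Upsilon3,\nonumber\\
h_2&=\frac{\cal K}{20}+\frac{R^2+2|\Ric|^2-2R\Lambda_0}{48}
-\frac{\Ric\cdot\Lambda}3-\frac{\Lambda_0^2+2|\Lambda|^2}{240}
+\frac{4\Upsilon}{15},\nonumber\\
h_3&=-\frac{R\Lambda_0+6\,\Ric\cdot\Lambda}{80}-\frac{\Lambda_0^2}{240}
+\frac{3|\Lambda|^2}{40}+\frac\Upsilon{10},\nonumber\\
h_4&=\frac3{2240}\big(\Lambda_0^2+18|\Lambda|^2+12\Upsilon\big).
\end{align}
The last one equals $\frac14\langle S^4\rangle$, as (\ref{lim}) requires.

We finish by comparing with earlier work. At $C=0$, Eq.~(\ref{E2}) reproduces
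the $E_2$ of Gusynin and Kornyak [9]. Equation (\ref{axial}) reproduces, for
all $n$, the terms of their integrated $\tr E_4$, except for the term in
$X^{\mu\nu}W_{\mu\nu}$. Our coefficient of that term is the one implied by
their own $E_2$, since the variational derivative of $I_4$ with respect to $X$
is $-E_2$. The coefficient printed in the arXiv version of [9] contains
$\ln(1-a)$ at $n=4$, which (\ref{poly}) excludes.

For a metric connection with traceless torsion, our $I_2$ agrees with [12]. We
have not compared (\ref{E2}) term by term with the four-dimensional expression
of [11], whose printed form contains misprints. For example, at $a=0$ it gives
$-\frac12(X_{\mu\nu}-X_{\nu\mu})$ in place of $-X_{\mu\nu}$.

Equation (\ref{main}) gives the vector-field determinant's logarithmic
divergence in four dimensions, and its quadratic divergence in six, on any
metric-affine background and for any $a<1$. Equation (\ref{lim}) identifies the
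part of the nonmetricity that makes the Proca limit $a\to1$ more singular than
in Riemannian geometry. The untraced matrix $E_4(x|H)$ is determined by
(\ref{res}) and (\ref{comm}), but we have not evaluated it.

\end{document}
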